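# The optimal degree of SONC certificates on the constrained Boolean hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler, Kurpisz and de Wolff proved that a polynomial which is nonnegative on the $n$-dimensional Boolean hypercube, subject to constraints of degree at most $d$, has a certificate of degree $n+d$ by sums of nonnegative circuit polynomials (SONC). Under the same hypotheses we obtain degree $n+d-\lfloor\sigma n/2560\rfloor$, where $\sigma$ is a normalized margin of the instance. The bound does not depend on the number of constraints. We also show that it is optimal, up to the value of the constant, jointly in $n$, $d$ and $\sigma$. The upper bound holds already for Sherali–Adams certificates. The lower bound allows all circuit multipliers and all products of constraints.

## 1. Introduction

### 1.1 Setting

Let $\mathcal H=\prod_{j=1}^n\{a_j,b_j\}$ with $a_j<b_j$, and put $g_j=(x_j-a_j)(x_j-b_j)$. Let $\mathcal P=\{p_1,\dots,p_m\}$ be real polynomials of degree at most $d$, where $d\ge1$. Write
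$$\mathcal H_{\mathcal P}=\{x\in\mathcal H: p_i(x)\ge0\text{ for all }i\}.$$

A *circuit polynomial* is a positive combination of monomials whose exponents are the even vertices of a simplex, plus a real multiple of one monomial whose exponent lies in the relative interior of that simplex. Monomial squares and nonnegative constants are included.

A *SONC certificate of degree $D$* for $f$ is a polynomial identity
$$f=\sum_t s_tH_t,\qquad \deg(s_tH_t)\le D\ \text{ for all }t.$$
Here each $s_t$ is a nonnegative circuit polynomial. Each $H_t$ is a product, possibly empty, of polynomials from the list
$$\pm g_j,\qquad x_j-a_j,\qquad b_j-x_j,\qquad p_i .$$
These are the certificates used in [DKW, Section 4], with the degree counted term by term as in [KW]. We call a certificate *elementary* if all $s_t$ are constants and each $H_t$ has at most one factor $p_i$. Elementary certificates are Sherali–Adams certificates.

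### 1.2 Previous results

The main theorem of Dressler, Kurpisz and de Wolff is the following.

> **Theorem** ([DKW, Theorem 4.3 and Corollary 4.8]). If $\deg f\le n$ and $f\ge0$ on $\mathcal H_{\mathcal P}$, then $f$ has a SONC certificate of degree $n+d$.

To my knowledge, this is still the best SONC degree bound for general constraints on the hypercube. The closest related results are these.

- Kurpisz and de Wolff [KW] showed that on the hypercube, with products of constraints allowed, SONC degree and Sherali–Adams degree agree up to constant factors.
- For linear constraints, level $n$ of the Sherali–Adams hierarchy is exact [SA] and is sometimes needed [L]. See [AT] for the standard hard examples, the chipped and cropped cubes.
- Slot and Laurent [SL] bounded the error of the sum-of-squares hierarchy at levels proportional to $n$. Their theorem concerns the unconstrained cube, and its certificates are not SONC certificates.
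- An unsatisfiable $k$-CNF has a tree-like resolution refutation of size $2^{(1-\Omega(1/k))n}$ [BT]. By [BW] it therefore has one of width $(1-\Omega(1/k))n+k$. In this setting each constraint involves only $k$ variables, and there is no objective function.

### 1.3 New results

For a polynomial $p$ define
$$\|p\|=\max_{x\in\mathcal H}|p(x)|,\qquad d(p)=\max\{1,\deg p\},\qquad \widehat p=\frac{p}{d(p)^2\,\|p\|},$$
with $\widehat p=0$ if $\|p\|=0$. The *margin* of the instance is
$$\sigma(f,\mathcal P)=\min_{x\in\mathcal H}\ \max\{\widehat f(x),\,-\widehat p_1(x),\dots,-\widehat p_m(x)\}.$$
So at every vertex, after normalization, either $f$ is at least the margin or some constraint is violated by at least the margin. If $f\ge0$ on $\mathcal H_{\mathcal P}$, the margin lies in $[0,1]$. It is positive exactly when $f>0$ on $\mathcal H_{\mathcal P}$.

**Theorem 1.** *Let $f\ge0$ on $\mathcal H_{\mathcal P}$, and let $\sigma=\sigma(f,\mathcal P)$. Then $f$ has an elementary SONC certificate of degree*
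$$\max\Big\{\deg f,\ \ n+d-\Big\lfloor\frac{\sigma n}{2560}\Big\rfloor\Big\}.$$

Theorem 1 contains the theorem of [DKW]. As an example of the gain, suppose that $f$ and all $p_i$ have degree at most $d$ and norm at most $1$. Suppose also that $f\ge\varepsilon$ at every vertex where all $p_i>-\varepsilon$. Then degree
$$n+d-\Big\lfloor \frac{\varepsilon n}{2560\,d^2}\Big\rfloor$$
suffices. For fixed $\varepsilon>0$ and $d$ this is $(1-\Omega(1))n$. There may be any number of constraints, and each may involve all the variables.

**Theorem 2.** *There is an absolute constant $L$ with the following property. Let $n,d\ge1$ and $0<\sigma\le1/(Ld^2)$. On every $n$-dimensional hypercube $\mathcal H$ there are a linear polynomial $f$ and constraints $\mathcal P$ of degree $d$ such that $\mathcal H_{\mathcal P}\ne\emptyset$, $\sigma(f,\mathcal P)\ge\sigma$, and every SONC certificate for $f$ has degree at least*
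$$n+d-\lfloor L\sigma n\rfloor .$$

Thus the worst-case degree at margin $\sigma$ is $n+d-\Theta(\sigma n)$. The restriction $\sigma=O(d^{-2})$ is natural, because $\|\widehat p\|\le d^{-2}$ when $p$ has degree $d$. Taking $\sigma<1/(Ln)$ shows that $n+d$ cannot be lowered at all without a margin assumption.

The method also gives a statement about arbitrary polytopes. Write $\mathrm{SA}^r(Q)$ for the level-$r$ Sherali–Adams relaxation of $Q$.

**Corollary 3.** *Let $Q\subseteq[0,1]^n$ be a polytope and let $0<\varepsilon\le1$. Let $V_\varepsilon$ be the set of $0/1$ points within $\ell_\infty$-distance $\varepsilon$ of $Q$. Then*
$$\mathrm{SA}^{\,n-\lfloor\varepsilon n/2560\rfloor}(Q)\ \subseteq\ \operatorname{conv}(V_\varepsilon)+[-\varepsilon,\varepsilon]^n .$$

The constants are not optimized. The instances in Theorem 2 have exponentially many constraints, although at margin zero one constraint already forces degree $n+d$ (Section 6.1). I do not know whether a saving of larger order than $\sigma n$ is possible when $m$ is polynomial in $n$.

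### 1.4 Method

By duality, Theorem 1 reduces to rounding a pseudo-distribution to a nearly feasible vertex. Three known ideas enter:

- Bounded low-degree polynomials have small fractional certificates [ABK, AB].
- Fractional certificates yield a switching lemma. The counting recursion in Lemma 8 is a variant of Wang's switching lemma for polynomials [W, Theorem 5.1].
- An averaging operator close to the identity can be inverted, as in the polynomial kernel method [SL].

Two further difficulties have to be overcome. First, a polynomial that is negative on a whole subcube may have nonnegative pseudo-expectation there. We handle this with a weighted identity and a differential inequality (Lemma 7). Second, a switching lemma needs a base point that is independent of the free coordinates, and a pseudo-distribution supplies no such point. We handle this by comparing its local distributions with one true distribution (Lemma 8).

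All proofs are given in full. We use linear programming duality, standard binomial tail bounds, and Markov's inequality: a real polynomial $\varphi$ of degree at most $e$ satisfies
$$\max_{[0,1]}|\varphi'|\le2e^2\max_{[0,1]}|\varphi|. \tag{1}$$
The letter $e$ always denotes a degree, and exponentials are written $\exp$.

## 2. Certificates and subcubes

For $x\in\mathcal H$ and $T\subseteq[n]$, let $[x,T]$ be the set of vertices that agree with $x$ outside $T$. This is a *subcube* with *free set* $T$ and dimension $|T|$. Let $x^j$ be the vertex that differs from $x$ only in coordinate $j$.

Let $\mathcal K_D$ be the polyhedral cone of functions on $\mathcal H$ generated by
$$\mathbf 1_C\quad(\operatorname{codim}C\le D)\qquad\text{and}\qquad \mathbf 1_C\,p_i\quad(\operatorname{codim}C+\deg p_i\le D),$$
where $C$ ranges over subcubes. The next lemma is a degree-exact form of observations in [DKW, KW].

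**Lemma 4.**

(a) *If $\deg f\le D$ and $f|_{\mathcal H}\in\mathcal K_D$, then $f$ has an elementary certificate of degree $D$.*

(b) *Every nonzero term of a SONC certificate of degree $D$ agrees on $\mathcal H$ with some $J\,p_{i_1}\cdots p_{i_q}$, $q\ge 0$, where $J\ge0$ depends on at most $D-\sum_a\deg p_{i_a}$ coordinates.*

*Proof.* (a) On $\mathcal H$, the function $\mathbf 1_C$ is a positive multiple of a product of $\operatorname{codim}C$ factors $x_j-a_j$ or $b_j-x_j$. So $f$ is a sum of elementary terms of degree at most $D$, plus a polynomial $R$ of degree at most $D$ that vanishes on $\mathcal H$.

Division by the $g_j$ does not increase degrees and leaves a multilinear remainder. This remainder vanishes on $\mathcal H$, so it is zero. Hence $R=\sum_jh_jg_j$ with $\deg h_j\le D-2$. Expand each $h_j$ in monomials in the polynomials $x_i-a_i$, and absorb the sign of each coefficient into $\pm g_j$.

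(b) Let $s$ be a nonnegative circuit polynomial with inner exponent $\beta$. Then $\beta$ is a convex combination of the vertex exponents with positive weights. So every variable $x_j$ occurring in $s$ has $\beta_j\ge1$, and $\sum_j\beta_j\le\deg s$. Thus $s$ involves at most $\deg s$ variables. The same is clear for monomial squares and constants. Each factor $\pm g_j$, $x_j-a_j$ or $b_j-x_j$ is nonnegative on $\mathcal H$, involves one variable, and has degree at least one. ∎

From now on we identify $\mathcal H$ with $\{0,1\}^n$ by a coordinatewise affine map. This preserves degrees, norms and subcubes. Lemma 4 transfers all our conclusions back to the original cube.

We identify a function $g$ on $\{0,1\}^n$ with its multilinear extension, which is bounded by $\|g\|$ on $[0,1]^n$. We write $\chi_T$ for the incidence vector of $T$, and $w(T)=\sum_{j\in T}w_j$.

## 3. Fractional certificates

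Up to the constant, the following lemma is due to Agarwal and Ben-David [AB], building on Anshu, Ben-David and Kundu [ABK]. The proof uses the composition argument of [ABK].

**Lemma 5.** *Let $g$ have degree at most $e$ and let $x$ be a vertex. There is $w\in\mathbb R^n_{\ge0}$ with $\sum_jw_j\le10e^2\|g\|$ such that*
$$|g(y)-g(x)|\le w(T)\qquad\text{for all }T\subseteq[n]\text{ and }y\in[x,T].$$

*Proof.* Reflect coordinates so that $x=0$, and put $\Delta_T=g(\chi_T)-g(0)$. By linear programming duality, the least possible value of $\sum_jw_j$ is
$$\max\Big\{\sum_{T\neq\emptyset}\lambda_T|\Delta_T|\ :\ \lambda\ge0,\ \ \sum_{T\ni j}\lambda_T\le1\text{ for all }j\Big\}.$$
The maximum is attained at a rational point. Let $R$ be a common denominator, which we may take as large as we wish. It then suffices to prove
$$\sum_{a=1}^M|\Delta_{T_a}|\le10Re^2\|g\|$$
for every list $T_1,\dots,T_M$ that covers each coordinate at most $R$ times.

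Put $\ell=\lceil\pi\sqrt R/2\rceil$, so that $\ell^2\le5R/2$ for large $R$. Let $\mathsf T_\ell$ be the Chebyshev polynomial of degree $\ell$, and define
$$q(t)=\tfrac12\Big(1-\mathsf T_\ell\big(1-t(1-\cos(\pi/\ell))\big)\Big).$$
Then $q(0)=0$ and $q(1)=1$. Also $q([0,R])\subseteq[0,1]$, because $R(1-\cos(\pi/\ell))\le R\pi^2/(2\ell^2)\le2$.

For $z\in\{0,1\}^M$ let $G(z)=g(y)$, where $y_j=q\big(\sum_{a:\,j\in T_a}z_a\big)$. The function $G$ has degree at most $e\ell$ and is bounded by $\|g\|$. In its multilinear extension, the coefficient of $z_a$ is $\Delta_{T_a}$. Applying (1) to $t\mapsto G(t\chi_I)$ at $t=0$ gives
$$\Big|\sum_{a\in I}\Delta_{T_a}\Big|\le2e^2\ell^2\|g\|\qquad\text{for every }I\subseteq[M].$$
Use this for the positive and the negative terms separately. The total is at most $4e^2\ell^2\|g\|\le10Re^2\|g\|$. ∎

## 4. Rounding

Let $\mu$ be a linear functional on the real functions on $\{0,1\}^n$. We abbreviate $\mu(C)=\mu(\mathbf 1_C)$ and $\mu(x,T)=\mu([x,T])$.

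**Theorem 6.** *Let $0<\sigma\le1$ and let $s$ be an integer with $1\le s\le\sigma n/2560$. Suppose that $\mu(1)=1$ and*

- **(P1)** $\mu(C)\ge0$ *whenever* $\dim C\ge s-d$;
- **(P2)** $\mu(\mathbf 1_C\,p_i)\ge0$ *for all $i$, whenever* $\dim C\ge s$.

*Then the set*
$$A=\{x\in\{0,1\}^n:\ \widehat p_i(x)>-\sigma\text{ for all }i\}$$
*is nonempty. Moreover, every polynomial $f$ with $\sigma\,d(f)^2\le1$ satisfies*
$$\mu(\widehat f)\ \ge\ \min_A\widehat f-\sigma .$$

The proof occupies this section. Put $K=2s$, so that
$$K\le\sigma n/1280. \tag{2}$$
For each vertex $x\notin A$, fix a constraint with $\widehat p_i(x)\le-\sigma$. Lemma 5 gives a vector $w_x\ge0$ with
$$w_x([n])\le10,\qquad \widehat p_i\le-\sigma+w_x(T)\ \text{ on }[x,T]\text{ for every }T. \tag{3}$$

### 4.1 Subcubes of small weight have little mass

**Lemma 7.** *For $x\notin A$ and $s\le k\le K$,*
$$\sum_{|T|=k,\ w_x(T)<\sigma/4}\mu(x,T)\ \le\ \exp(-\sigma n/80)\sum_{|T|=k}\mu(x,T).$$

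*Proof.* Reflect coordinates so that $x=0$. Let $p=\widehat p_i$ be the constraint fixed for $x$, and put $w=w_x$ and $e=d(p_i)\le d$. Since $\|p\|=e^{-2}$ and $p(0)\le-\sigma$, we have $\sigma e^2\le1$.

*Step 1: an identity.* Let $r\in[0,1]^n$, and write $r^T=\prod_{l\in T}r_l$. Evaluate $p$ at the point whose $l$-th coordinate is $1$ for $l\in T$ and $tr_l$ for $l\notin T$. Write the result as $\sum_{j=0}^ec_j(T)t^j$. Then, as functions on the cube,
$$\sum_{|T|=k}r^T\,\mathbf 1_{[0,T]}\,p\ =\ \sum_{j=0}^{\min(e,k)}(-1)^j\sum_{|T|=k-j}r^T\,c_j(T)\,\mathbf 1_{[0,T]}. \tag{4}$$

By linearity, it suffices to check (4) for a monomial $y^U=\prod_{l\in U}y_l$ with $|U|\le e$. The function $\mathbf 1_{[0,T]}\,y^U$ vanishes unless $U\subseteq T$. In that case it equals
$$\sum_{V\subseteq U}(-1)^{|V|}\mathbf 1_{[0,T\setminus V]}.$$
The map $(T,V)\mapsto S=T\setminus V$ is a bijection from these pairs onto the sets $S$ with $|S\cup U|=k$. Its inverse is $T=S\cup U$, $V=U\setminus S$. So the left side of (4) is
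$$\sum_{S:\ |S\cup U|=k}(-1)^{|U\setminus S|}\,r^S\,r^{U\setminus S}\,\mathbf 1_{[0,S]}.$$
This is also the right side, because $c_j(S)$ equals $r^{U\setminus S}$ for $j=|U\setminus S|$ and is zero otherwise.

*Step 2: an inequality for all weightings.* Assume $\sum_lr_l\ge n/2$. Put
$$Z_i=\sum_{|T|=i}r^T\mu(0,T),\qquad \alpha=4k/n\le\sigma/320 .$$
If $|T|\ge k-e$ and $l\notin T$, then (P1) gives $\mu(0,T\cup\{l\})\ge\mu(0,T)\ge0$. Hence, for $\max(1,k-e+1)\le i\le k$,
$$iZ_i=\sum_{|T|=i-1}\ \sum_{l\notin T}r^Tr_l\,\mu(0,T\cup\{l\})\ \ge\ (n/2-k)Z_{i-1}\ \ge\ \tfrac n4Z_{i-1}.$$
Therefore $0\le Z_{k-j}\le\alpha^jZ_k$ for $0\le j\le\min(e,k)$.

The polynomial $\sum_jc_j(T)t^j$ is bounded by $e^{-2}$ on $[0,1]$. Iterating (1) gives $|c_j(T)|\le e^{-2}(2e^2)^j/j!$.

Now apply $\mu$ to (4). The left side is nonnegative by (P2). Since $2e^2\alpha\le1$, the terms with $j\ge1$ contribute at most
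$$e^{-2}\big(\exp(2e^2\alpha)-1\big)Z_k\ \le\ 4\alpha Z_k\ \le\ \tfrac\sigma2Z_k .$$
For $j=0$, (3) gives $c_0(T)=p(\chi_T)\le-\sigma+w(T)$. We conclude that
$$\sum_{|T|=k}r^T\mu(0,T)\,w(T)\ \ge\ \frac\sigma2\sum_{|T|=k}r^T\mu(0,T). \tag{5}$$

*Step 3: a differential inequality.* For $0\le\lambda\le n/20$ take $r_l=\exp(-\lambda w_l)$. Then $\sum_lr_l\ge n-10\lambda\ge n/2$, so (5) applies. It says that
$$\Phi(\lambda)=\sum_{|T|=k}\exp(-\lambda w(T))\,\mu(0,T)$$
satisfies $\Phi'\le-\frac\sigma2\Phi$. Thus $\Phi(n/20)\le\exp(-\sigma n/40)\,\Phi(0)$. The sum on the left side of the lemma is at most $\exp(\sigma n/80)\,\Phi(n/20)$, and the claim follows. ∎

### 4.2 Random subcubes meet $A$

For $s\le k\le K$, define a random $k$-dimensional subcube $\mathbf C_k$ as follows. Choose a uniformly random $k$-set $T$. Then choose a subcube $C$ with free set $T$ with probability $\mu(C)$. By (P1) and $\mu(1)=1$, this is a probability distribution.

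By additivity of $\mu$, freeing $K-k$ further random coordinates of $\mathbf C_k$ gives a subcube distributed as $\mathbf C_K$.

**Lemma 8.** *If $h:\{0,1\}^n\to\mathbb R_{\ge0}$ vanishes on $A$, then*
$$\mathbb E\,\min_{\mathbf C_K}h\ \le\ \tfrac12\ \mathbb E\,\max_{\mathbf C_K}h .$$

*Proof.* Put $M=\mathbb E\max_{\mathbf C_K}h$ and $\xi=\exp(-\sigma n/80)$. The coupling just described gives
$$\mathbb E\max_{\mathbf C_k}h\le M\qquad(s\le k\le K). \tag{6}$$

We use three definitions.

- A subcube is *exceptional* if it equals $[x,T]$ for some $x\notin A$ with $w_x(T)<\sigma/4$.
- Let $\dim C=K$. A subcube $C'\subseteq C$ of dimension $k\in[s,K]$ is *heavy in $C$* if $\mu(C')\ge2^{k-K}\mu(C)$.
- A $K$-dimensional subcube is *spoiled* if some exceptional subcube is heavy in it.

Let $\mathcal B$ be the family of unspoiled $K$-dimensional subcubes that are disjoint from $A$. If $C$ meets $A$, then $\min_Ch=0$. So it suffices to bound the contributions of the spoiled subcubes and of $\mathcal B$ to $\mathbb E\min_{\mathbf C_K}h$.

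*Step 1: spoiled subcubes.* For $s\le k\le K$, Lemma 7 and (6) give
$$\sum_{\substack{C'\text{ exceptional}\\ \dim C'=k}}\mu(C')\min_{C'}h\ \le\ \xi\sum_xh(x)\sum_{|T|=k}\mu(x,T)\ \le\ \xi\,2^k\binom nkM .$$
If $C'$ is heavy in $C$ and has dimension $k$, then
$$\mu(C)\min_Ch\le2^{K-k}\mu(C')\min_{C'}h.$$
Each such $C'$ lies in $\binom{n-k}{K-k}$ subcubes of dimension $K$, and $\binom nk\binom{n-k}{K-k}=\binom nK\binom Kk$. Hence the spoiled subcubes contribute at most
$$\sum_{k=s}^K2^K\binom Kk\xi M\ \le\ 4^K\xi M\ \le\ \big(16\exp(-32)\big)^sM\ \le\ 4^{-s}M. \tag{7}$$

*Step 2: few members of $\mathcal B$ contain any given vertex.* For $s\le k\le K$, let $\mathcal B_k$ consist of the $k$-dimensional subcubes that are heavy in some member of $\mathcal B$. Then $\mathcal B_K=\mathcal B$. Every member of $\mathcal B_k$ is disjoint from $A$ and is not exceptional. Put
$$N_k(x)=\#\{T:[x,T]\in\mathcal B_k\},\qquad \beta_k=\max_xN_k(x)\Big/\binom nk .$$

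Suppose $k>s$ and $[x,T]\in\mathcal B_k$. Then $x\notin A$ and $w_x(T)\ge\sigma/4$. For each $j\in T$, one of the two halves $[x,T\setminus\{j\}]$ and $[x^j,T\setminus\{j\}]$ carries at least half the mass of $[x,T]$, so it belongs to $\mathcal B_{k-1}$. Summing over $T$ and using (3), we get
$$\frac\sigma4N_k(x)\ \le\ \sum_j(w_x)_j\big(N_{k-1}(x)+N_{k-1}(x^j)\big)\ \le\ 20\max_yN_{k-1}(y).$$
By (2), this gives
$$\beta_k\le\frac{80}{\sigma}\cdot\frac{k}{n-k+1}\,\beta_{k-1}\le\frac{160K}{\sigma n}\,\beta_{k-1}\le\frac{\beta_{k-1}}8 .$$
Since $\beta_s\le1$, we obtain $\beta_K\le8^{-s}$.

*Step 3: comparison with one true distribution.* Let $X$ be a uniformly random vertex of $\mathbf C_s$, and let $C=[x,T]$ have dimension $K$. Conditional on $\mathbf C_s$ having free set $U$, the probability that $X\in C$ is
$$2^{-|U\setminus T|}\mu(x,T\cup U)\ \ge\ 2^{-s}\mu(C),$$
where the inequality uses (P1). Hence $\mu(C)\le2^s\Pr[X\in C]$. The contribution of $\mathcal B$ is therefore
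$$\binom nK^{-1}\sum_{C\in\mathcal B}\mu(C)\min_Ch\ \le\ 2^s\binom nK^{-1}\mathbb E\big[h(X)N_K(X)\big]\ \le\ 2^s\beta_K\,\mathbb E\,h(X)\ \le\ 4^{-s}M .$$
The last step uses (6). Adding (7) gives $\mathbb E\min_{\mathbf C_K}h\le2\cdot4^{-s}M\le M/2$. ∎

### 4.3 Proof of Theorem 6

If $A$ were empty, Lemma 8 with $h=1$ would give $1\le\frac12$. So $A\ne\emptyset$.

Let $e=d(f)$ and replace $f$ by $\widehat f$, so that $\|f\|\le e^{-2}$. Put $\kappa=10K/n$. By (2), $\kappa\le\sigma/128$, and hence $\kappa e^2\le1/128$.

Let $E_T$ denote uniform averaging over the coordinates in $T$. Let $\mathcal E$ be the average of the operators $E_T$ over all $K$-sets $T$. These operators increase neither the degree nor the norm. By Lemma 5, every $g$ of degree at most $e$ satisfies
$$\|g-\mathcal Eg\|\le\kappa e^2\|g\|\le\|g\|/128 .$$
So $\mathcal E$ is invertible on the functions of degree at most $e$, and there is such a function $g$ with
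$$\mathcal Eg=f,\qquad \|g\|\le2e^{-2},\qquad \|g-f\|\le2\kappa .$$
Applying $\mu$ to $f=\mathcal Eg$ gives
$$\mu(f)=\mathbb E\big[\text{mean of }g\text{ on }\mathbf C_K\big]\ \ge\ \mathbb E\min_{\mathbf C_K}f-2\kappa. \tag{8}$$

Write $\operatorname{osc}_Cf=\max_Cf-\min_Cf$. We claim that
$$\mathbb E\operatorname{osc}_{\mathbf C_K}f\le4\kappa. \tag{9}$$
Since $f$ is the average of the functions $E_Ug$ with $|U|=K$, it suffices to prove this bound for each $E_Ug$.

Fix $U$. Choose a subcube with free set $U$ according to $\mu$, and let $Y$ be a uniformly random vertex of it. For a $K$-set $T$, the oscillation of $E_Ug$ on $[x,T]$ depends only on the coordinates of $x$ outside $T\cup U$. These coordinates have the same law for $Y$ as for a $\mu$-random subcube with free set $T$: in both cases the probabilities are $\mu(x,T\cup U)$. The law of $Y$ does not depend on $T$. So Lemma 5, applied to $E_Ug$ at $Y$, gives
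$$\mathbb E\operatorname{osc}_{\mathbf C_K}(E_Ug)=\mathbb E_Y\,\mathbb E_T\operatorname{osc}_{[Y,T]}(E_Ug)\le2\cdot\frac Kn\cdot10e^2\|g\|\le4\kappa .$$
This proves (9).

Finally, put $f_*=\min_Af$, $h=\max\{f_*-f,0\}$ and $M=\mathbb E\max_{\mathbf C_K}h$. The function $h$ vanishes on $A$, and $\operatorname{osc}_Ch\le\operatorname{osc}_Cf$. Lemma 8 and (9) give $M\le M/2+4\kappa$, so $M\le8\kappa$. Since $f\ge f_*-h$, inequality (8) yields
$$\mu(f)\ge f_*-M-2\kappa\ge f_*-10\kappa\ge f_*-\sigma .\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Put $s=\lfloor\sigma n/2560\rfloor$ and $D=\max\{\deg f,\ n+d-s\}$. By Lemma 4(a), it suffices to show that $f|_{\mathcal H}\in\mathcal K_D$.

If $s=0$, we argue as in [DKW]. The cone contains $\mathbf 1_{\{v\}}$ for every vertex $v$. It contains $-\mathbf 1_{\{v\}}$ for every infeasible $v$, since this is a positive multiple of some $\mathbf 1_{\{v\}}p_i$. Hence it contains $f|_{\mathcal H}$.

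Now let $s\ge1$, and suppose that $f|_{\mathcal H}\notin\mathcal K_D$. By Farkas' lemma there is a linear functional $\mu$ that is nonnegative on $\mathcal K_D$ and has $\mu(f)<0$.

Suppose first that $\mu(1)=0$. The subcubes with a given free set partition the cube, so $\mu(C)=0$ whenever $\operatorname{codim}C\le D$. Since $\deg f\le D$, this gives $\mu(f)=0$, a contradiction.

So we may scale $\mu$ to have $\mu(1)=1$. Conditions (P1) and (P2) hold because $D\ge n+d-s$. By Theorem 6, $A\ne\emptyset$. By the definition of the margin, $\widehat f\ge\sigma$ on $A$. In particular $\sigma\le\|\widehat f\|\le d(f)^{-2}$. The second part of Theorem 6 now gives $\mu(\widehat f)\ge0$, again a contradiction. ∎

**Proof of Corollary 3.** Recall that $\mathrm{SA}^r(Q)$ consists of the points $z=(\mu(x_1),\dots,\mu(x_n))$ for linear functionals $\mu$ with the following properties: $\mu(1)=1$, and $\mu(\mathbf 1_Cp)\ge0$ for all $C$ of codimension at most $r$ and all defining inequalities $p\ge0$ of $Q$, including $0\le x_j\le1$.

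Put $s=\lfloor\varepsilon n/2560\rfloor$. The case $Q=\emptyset$ is trivial, and the case $s=0$ is the exactness of level $n$ [SA]. Otherwise take $z\in\mathrm{SA}^{n-s}(Q)$ with functional $\mu$. The box inequalities give (P1) with $d=1$. By Farkas' lemma, (P2) holds for every affine function that is nonnegative on $Q$.

For each vertex $v\notin V_\varepsilon$, separation gives an affine function $p_v$ whose gradient has $\ell_1$-norm $1$, with $\min_Qp_v=0$ and $p_v(v)<-\varepsilon$. Then $\|p_v\|\le1$, so $\widehat p_v(v)<-\varepsilon$.

Apply Theorem 6 to these constraints with $\sigma=\varepsilon$. We get $\emptyset\ne A\subseteq V_\varepsilon$. We also get $f(z)\ge\min_{V_\varepsilon}f-\varepsilon$ for every linear form $f$ whose coefficient vector has $\ell_1$-norm $1$. By separation, $z$ lies within $\ell_\infty$-distance $\varepsilon$ of $\operatorname{conv}V_\varepsilon$. ∎

## 6. Lower bounds

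Write $|x|=\sum_jx_j$. For a vertex $v$, let $\rho_v$ be the affine function that agrees on $\{0,1\}^n$ with the Hamming distance to $v$.

### 6.1 Margin zero

The following variant of the chipped cube has one constraint and needs degree $n+d$. Take
$$f=|x|-1,\qquad p=|x|^d-\tfrac12 .$$
All vertices except $0$ are feasible.

Every term of a certificate is nonnegative at the unit vectors, and $f$ vanishes there. So every term vanishes there. Some term is negative at $0$. By Lemma 4(b), it agrees on the cube with $Jp^q$, where $q\ge1$, $J(0)>0$, and $J$ vanishes at all unit vectors. Thus $J$ depends on all $n$ coordinates, and the degree is at least $n+d$.

### 6.2 Positive margin

We use a nonlinear version of the cropped cube of [CCH]. The main work is to control products of constraints.

**Lemma 9.** *There is an absolute constant $c_1\in(0,1]$ such that for every $d\ge1$ there is a polynomial $\psi$ of degree exactly $d$ with the following properties. It is concave and nondecreasing on $[0,1]$, and*
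$$\psi(0)=0,\qquad\psi(1)\le1,\qquad\psi(t)\ge c_1\min\{1,d^2t\}\quad(0\le t\le1).$$

*Proof.* For $d\le2$ take $\psi(t)=1-(1-t)^d\ge t$.

For $d\ge3$ put $k=\lfloor d/3\rfloor\ge d/5$. The Fejér kernel defines a polynomial $F$ of degree $k-1$ by
$$F(\sin^2\phi)=\Big(\frac{\sin k\phi}{k\sin\phi}\Big)^2 .$$
We have $0\le F(u)\le\min\{1,1/(k^2u)\}$ on $(0,1]$. If $u=\sin^2\phi\le k^{-2}$ with $0\le\phi\le\pi/2$, then $k\phi\le\pi/2$, and so $F(u)\ge4/\pi^2$. Define
$$\psi_0(t)=k^4\int_0^1\min\{t,u\}\,F(u)^3\,du\qquad(0\le t\le1).$$
This function is concave and nondecreasing, and $\psi_0(0)=0$. Since $\psi_0''=-k^4F^3$, it is a polynomial of degree $3k-1<d$.

Splitting the integral at $k^{-2}$ gives $\psi_0(1)\le\frac12+1$. For $u\le k^{-2}$ we have $\min\{t,u\}\ge u\min\{1,k^2t\}$. Therefore
$$\psi_0(t)\ge\tfrac12(4/\pi^2)^3\min\{1,k^2t\}.$$
Now take $\psi(t)=\frac13\psi_0(t)+\frac12\big(1-(1-t)^d\big)$. ∎

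Put $\Psi(t)=\psi(t/n)$. By concavity and monotonicity,
$$\Psi(t)\ge\min\{1,t/u\}\,\Psi(u)\qquad(0\le t\le n,\ 0<u\le n). \tag{10}$$

**Lemma 10.** *There is an absolute constant $\gamma\in(0,10^{-3}]$ with the following property. Let $C$ be a subcube of dimension $N$. Let $v_1,\dots,v_q$ be vertices of $\{0,1\}^n$, not necessarily distinct, with $1\le q\le N$. If $0\le\theta\le\gamma\min\{N,n/d^2\}$, then*
$$\sum_{x\in C}G(x)\ge0,\qquad\text{where }\ G(x)=\prod_{a=1}^q\big(\Psi(\rho_{v_a}(x))-\Psi(\theta)\big).$$

*Proof.* Write $\rho_a=\rho_{v_a}$ and $\eta=2\gamma/c_1$. We require $\gamma\le10^{-3}$ and $\eta\le1/8$, and we shrink $\gamma$ further in the second case below. By (1) and Lemma 9,
$$\Psi(\theta)\le2d^2\theta/n\le2\gamma\min\{1,d^2N/n\}\le\eta\,\Psi(N). \tag{11}$$
Let $B=\{x\in C:\rho_a(x)\le\theta\text{ for some }a\}$. Then $G\ge0$ on $C\setminus B$.

*Case 1: $N\ge N_0$, for a large absolute constant $N_0$ that does not depend on $\gamma$.* Fix $x\in B$. Obtain $X$ from $x$ by flipping each free coordinate of $C$ independently with probability $1/3$. Let $t_a\le N$ be the number of free coordinates in which $x$ and $v_a$ differ. Then
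$$m_a:=\mathbb E\rho_a(X)=\rho_a(x)-t_a+\frac{N+t_a}3\ \ge\ \max\Big\{\frac N3,\ \frac23\rho_a(x)\Big\}.$$

Call $y\in C$ *good* if $\rho_x(y)\ge N/4$ and $\rho_a(y)\ge m_a-N/100$ for all $a$. By Hoeffding's inequality, $X$ is good with probability at least
$$1-(N+1)\exp(-N/5000)\ge\tfrac12.$$
Each good $y$ has $\Pr[X=y]\le(2/3)^N2^{-N/4}\le0.561^N$. So there are at least $\frac12\cdot0.561^{-N}$ good vertices.

Let $y$ be good. Since $\theta\le N/1000$, for every $a$ we have
$$\rho_a(y)-\theta\ge0.96\,m_a\ge\max\{N/4,\ 0.6\,\rho_a(x)\}.$$
In particular $y\notin B$. We claim that
$$\Psi(\rho_a(y))-\Psi(\theta)\ \ge\ 0.6\,\big|\Psi(\rho_a(x))-\Psi(\theta)\big| .$$
If $\rho_a(x)>\theta$, this holds because $u\mapsto\Psi(\theta+u)-\Psi(\theta)$ is concave, nondecreasing and zero at $0$. If $\rho_a(x)\le\theta$, it holds because $\Psi(\rho_a(y))\ge\Psi(N)/4\ge2\Psi(\theta)$, by (10) and (11).

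As $q\le N$, it follows that $G(y)\ge0.6^N|G(x)|$. Summing over the good vertices gives
$$\sum_{C\setminus B}G\ \ge\ \tfrac12\cdot1.06^N\,|G(x)|\qquad\text{for every }x\in B .$$
On the other hand, the entropy bound for binomial sums gives
$$|B|\le N\sum_{i\le N/1000}\binom Ni\le N\cdot1.01^N .$$
For large $N_0$ this is at most $\frac12\cdot1.06^N$. Hence $\sum_{C\setminus B}G\ge\sum_B|G|$.

*Case 2: $N<N_0$.* Shrink $\gamma$ so that $\eta\le(2N_0)^{-N_0-1}$. Then $\theta<1$, so $B\subseteq\{v_1,\dots,v_q\}$. Since $q\le N<2^N$, there is a vertex $y\in C$ different from all the $v_a$. Put $P_a=\Psi(\rho_a(y))$.

By (10) and (11), $\Psi(\theta)\le\eta NP_a\le P_a/2$. Hence
$$G(y)\ge2^{-N_0}\prod_aP_a .$$
For $x\in C$ we have $\rho_a(x)\le\rho_a(y)+N\le N_0\,\rho_a(y)$. By (10), the $a$-th factor of $G(x)$ therefore has absolute value at most $N_0P_a$. If $x\in B$, one of the factors equals $-\Psi(\theta)$. Thus
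$$\sum_B|G|\le N\cdot\eta N\cdot N_0^{\,q-1}\prod_aP_a\le\eta N_0^{N_0+1}\prod_aP_a\le G(y).\qquad∎$$

**Proof of Theorem 2.** Put $L=1/(\gamma c_1)$ and $\theta=\sigma n/c_1$. The assumption $\sigma\le1/(Ld^2)$ says that $\theta\le\gamma n/d^2$. Define
$$f(x)=\frac14-\frac{|x|}n,\qquad p_v(x)=\Psi(\rho_v(x))-\Psi(\theta),$$
with one constraint $p_v$ for each vertex $v$ with $|v|>n/8$. Each $p_v$ has degree $d$. The vertex $0$ is feasible because $\theta\le n/8$.

We check the margin. If $|v|\le n/8$, then $\widehat f(v)\ge1/6\ge\sigma$. If $|v|>n/8$, then $\|p_v\|\le1$ and
$$-p_v(v)=\Psi(\theta)\ge c_1d^2\theta/n=\sigma d^2,$$
so $-\widehat p_v(v)\ge\sigma$. Hence $\sigma(f,\mathcal P)\ge\sigma$.

Put $s=\lfloor L\sigma n\rfloor+1$, so that $\theta\le\gamma s$. Suppose that $f$ has a SONC certificate of degree $n+d-s$. By Lemma 4(b), each nonzero term agrees on the cube with some $Jp_{v_1}\cdots p_{v_q}$, where $J\ge0$ depends on at most $n+d-s-dq$ coordinates.

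If $q=0$, the term has nonnegative sum over the cube. If $q\ge1$, then $J$ is a nonnegative combination of indicators of subcubes of dimension
$$N=s+d(q-1)\ge\max\{s,q\}.$$
By Lemma 10, the term again has nonnegative sum over the cube. But the mean of $f$ over the cube is $-1/4$, which is a contradiction.

So every certificate has degree at least $n+d-s+1=n+d-\lfloor L\sigma n\rfloor$. ∎
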